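\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ds}{\partial_s}
\newcommand{\dt}{\partial_t}
\newcommand{\su}{\sum_{i=1}^3}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Qi}{\mathfrak{Q}_\infty}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Falling network: a short proof]{Overdamped fall of an inextensible triod: a short proof of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider three inextensible strings that are tied together at one end, pinned at the other, and sink under gravity in the overdamped regime. Telciyan and Vorotnikov proved that this problem has global generalized solutions with non-negative tension. We give a short and elementary proof of their theorem. The motion is found first, as a flow in a compact convex set, and the tension is then recovered by one application of the Hahn--Banach theorem. The argument also gives explicit bounds that are uniform in time, the energy equality, and uniqueness of the motion among solutions with non-negative tension.
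\end{abstract}

\maketitle

\section{Introduction}\label{s:in}

An \emph{inextensible triod} consists of three strings of fixed length, its \emph{arms}, that share one endpoint, the \emph{junction}. In the problem considered here the other three endpoints are pinned in $\R^d$, $d>1$, the junction is free, and the triod falls through a medium in which friction dominates inertia.

Much of the literature on the evolution of inextensible objects concerns a single string. For the equations with inertia, local smooth solutions were constructed by Preston \cite{Pr11}, and global Young measure solutions by \c{S}eng\"ul and Vorotnikov \cite{SeV17}. The overdamped fall of a string with one free end was studied by Shi and Vorotnikov \cite{ShV19}. For networks, Novaga and Pozzi \cite{NP20} treated a flow driven by an elastic energy. The falling triod was introduced by Telciyan and Vorotnikov \cite{TV23}, whose existence theorem is the subject of this paper. We know of no earlier proof of it other than theirs.

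Let each arm have length $1$. Denote by $\eta^i(t,s)\in\R^d$ the position and by $\sigma^i(t,s)\in\R$ the \emph{tension} of the arm $i=1,2,3$, where the arc length $s$ runs from the junction to the fixed end. With a constant gravity vector $g$, $|g|=1$, the equations of motion are
\begin{equation}\label{e:pde}
\dt\eta^i=\ds(\sigma^i\ds\eta^i)+g,\qquad |\ds\eta^i|=1.
\end{equation}
They come with the boundary conditions
\begin{equation}\label{e:bc}
\eta^1(t,0)=\eta^2(t,0)=\eta^3(t,0),\qquad \eta^i(t,1)=\alpha^i(1),\qquad \su(\sigma^i\ds\eta^i)(t,0)=0
\end{equation}
and the initial conditions
\begin{equation}\label{e:ic}
\eta^i(0,s)=\alpha^i(s).
\end{equation}

We write $\Omega:=(0,1)$ and $\Qi:=(0,\infty)\times\Omega$. A symbol without the index $i$ stands for a triple, e.g., $\eta=(\eta^1,\eta^2,\eta^3)$, and $\bg:=(g,g,g)$. The dot and $|\cdot|$ are the Euclidean product and norm in $\R^d$ or $\R^{3d}$, while $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are those of $H:=L^2(\Omega;\R^{3d})$. In particular, $\|\bg\|^2=3$.

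\begin{rem}[Initial data]\label{r:data}
Our assumptions are those of \cite[Remark 1.1]{TV23}. For $i=1,2,3$,
\[
\alpha^i\in W^{1,\infty}(\Omega)^d,\qquad \alpha^i(0)=0,\qquad |\ds\alpha^i|=1\ \text{a.e.},\qquad |\alpha^i(1)|<1.
\]
The last condition says that no arm is initially straight. We set
\[
a:=\alpha(1)\in\R^{3d},\qquad r:=1-\max_i|a^i|\in(0,1].
\]
\end{rem}

\begin{thm}[Global existence of generalized solutions]\label{t:main}
Let $\alpha$ be as in Remark \ref{r:data}. Then \eqref{e:pde}--\eqref{e:ic} has a generalized solution in $\Qi$ with $\sigma^i\ge0$ almost everywhere. In addition, for a.e.\ $t>0$ this solution satisfies
\begin{equation}\label{e:bounds}
\|\dt\eta\|^2=\ip{\bg}{\dt\eta}\le3,\qquad
\|\sigma^i\|_{L^\infty(\Omega)}\le\frac8r,\qquad
\|\ds\sigma^i\|_{L^2(\Omega)}\le\|\ds(\sigma^i\ds\eta^i)\|_{L^2(\Omega)}\le\sqrt3.
\end{equation}
\end{thm}

The first assertion is \cite[Theorem 1.2]{TV23}, with the same notion of solution, which we recall in Definition \ref{d:sol}. The second is a by-product of our argument. The bounds for the tension in \cite{TV23} are not explicit, and they are proved on compact time intervals away from $t=0$.

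The proof in \cite{TV23} follows \cite{ShV19} in regularizing the relation between $\ds\eta^i$ and $\sigma^i\ds\eta^i$. The resulting quasilinear parabolic system is solved by the theory of pseudomonotone maps, and a series of uniform estimates permits a passage to the limit in the nonlinear terms. The hardest of these is the $L^\infty$ bound for the tension \cite[Lemma 4.7]{TV23}. It is obtained by contradiction, from a weighted curvature estimate and a geometric analysis of two blow-up scenarios.

We separate the two unknowns instead. For non-negative tension, $\eta$ obeys a variational inequality in which $\sigma$ does not appear, and this inequality is easy to solve. Once $\eta$ is known, \eqref{e:pde} prescribes $\sigma^i\ds\eta^i$ up to a constant of integration, which is the force exerted by the $i$th pin. We find these forces as Lagrange multipliers for the condition $\eta(t,1)=a$. The one estimate required comes from a convex combination with a straight triod (Lemma \ref{l:key}). A single test function then yields both the balance of forces at the junction and the alignment of the force with the tangent. The tension is thus never approximated, and we need no parabolic theory, curvature estimates or blow-up analysis. Apart from basic facts on Sobolev spaces and vector-valued functions, we use only the projection onto a convex set, the Arzel\`a--Ascoli theorem and the Hahn--Banach theorem.

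Each of these devices has a history. The variable $\sigma\ds\eta$ and the relaxed form of the constraint are taken from \cite{ShV19,TV23}. Our variational inequality is a vector-valued analogue of the sandpile model of Prigozhin \cite{Pri96} and Aronsson, Evans and Wu \cite{AEW96}. For that model, too, the multiplier can be recovered by duality, in general as a measure or a weaker object; see \cite{Pri96,DPJ15} and the survey \cite{RS18}. Convex relaxations of inextensibility are also used in the statics of nets and chains \cite{Si15,GS25}. The convex combination in Lemma \ref{l:key} is the standard way of exploiting a Slater condition, cf.\ \cite{Ro75}, and the step from that lemma to a multiplier is the exact penalty argument of optimization, cf.\ \cite{Bu91}. Our contribution is the observation that this argument, applied to the pins rather than to the pointwise constraint, gives the tension with all the regularity that the theorem asks for.

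Section \ref{s:rel} motivates and states the variational inequality, and Section \ref{s:sol} solves it. The forces at the fixed ends are constructed in Section \ref{s:est}. In Section \ref{s:ex} we prove Theorem \ref{t:main} and then comment on uniqueness and on a single cord with two fixed ends.

\section{Relaxed problem}\label{s:rel}

We allow the arms to be slack, and consider triods with free and with fixed ends:
\begin{align*}
\cB&:=\{\zeta\in C(\overline\Omega;\R^{3d}):\ \text{each $\zeta^i$ is $1$-Lipschitz},\ \zeta^1(0)=\zeta^2(0)=\zeta^3(0)\},\\
\cK&:=\{\zeta\in\cB:\ \zeta(1)=a\}.
\end{align*}
Both sets are convex, $\alpha\in\cK$, and
\begin{equation}\label{e:size}
|\zeta^i(s)|\le|a^i|+1-s\le2-s\qquad\text{for }\zeta\in\cK.
\end{equation}
By the Arzel\`a--Ascoli theorem, $\cK$ is compact in $C(\overline\Omega;\R^{3d})$. Hence it is compact in $H$, and the two topologies agree on $\cK$.

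The junction enters through integration by parts. If $\psi,v\in H^1(\Omega;\R^{3d})$ and $v^1(0)=v^2(0)=v^3(0)$, then
\begin{equation}\label{e:parts}
\ip{-\ds\psi}{v}+\psi(1)\cdot v(1)=v^1(0)\cdot\su\psi^i(0)+\ip{\psi}{\ds v}.
\end{equation}
For motivation, suppose that $(\eta,\sigma)$ solves \eqref{e:pde}, \eqref{e:bc} with $\sigma^i\ge0$. Let $\zeta\in\cK$, and take $\psi^i=\sigma^i\ds\eta^i$ and $v=\zeta-\eta$ in \eqref{e:parts}. The boundary terms vanish, so
\begin{equation}\label{e:motiv}
\ip{\bg-\dt\eta}{\zeta-\eta}=\su\int_\Omega\sigma^i\,(\ds\eta^i\cdot\ds\zeta^i-1)\,ds\le0.
\end{equation}
This suggests the following \emph{relaxed problem}: find $\eta:[0,\infty)\to\cK$ with $\eta(0)=\alpha$ such that, for a.e.\ $t>0$,
\begin{equation}\label{e:vi}
\ip{f(t)}{\zeta-\eta(t)}\le0\quad\text{for all }\zeta\in\cK,\qquad\text{where } f:=\bg-\dt\eta.
\end{equation}
It is the gradient flow in $H$ of the potential energy $-\ip{\bg}{\eta}$ restricted to $\cK$.

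\section{Evolution by projections and solvability of the relaxed problem}\label{s:sol}

The next statement is a special case of a classical theorem \cite[Th\'eor\`eme 3.1]{Br73}. To keep the paper self-contained we prove it by Moreau's catching-up scheme \cite{Mo77}.

\begin{prop}\label{p:flow}
The relaxed problem has a solution $\eta$ that is Lipschitz as a map from $[0,\infty)$ to $H$.
\end{prop}

\begin{proof}
Fix $h>0$. Let $u_0:=\alpha$, let $u_{k+1}$ be the projection in $H$ of $u_k+h\bg$ onto $\cK$, and put $v_k:=(u_{k+1}-u_k)/h$. The projection is characterized by
\[
\ip{\bg-v_k}{\zeta-u_{k+1}}\le0\qquad\text{for all }\zeta\in\cK.
\]
The choice $\zeta=u_k$ gives $\ip{\bg-v_k}{v_k}\ge0$, whence $\|v_k\|^2+\|\bg-v_k\|^2\le\|\bg\|^2=3$. Therefore the piecewise affine curve $\eta_h$ with $\eta_h(kh)=u_k$ is $\sqrt3$-Lipschitz, stays in $\cK$, and satisfies $\ip{\bg-\dt\eta_h}{\zeta-\eta_h}\le3h$ between the nodes. In other words, for each $\zeta\in\cK$ the function
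\[
t\mapsto\frac12\|\zeta-\eta_h(t)\|^2+\int_0^t\ip{\bg}{\zeta-\eta_h(t')}\,dt'-3ht
\]
is non-increasing. Since $\cK$ is compact, the Arzel\`a--Ascoli theorem provides a sequence $h\to0$ along which $\eta_h$ converges, locally uniformly in $t$, to a Lipschitz curve $\eta$ in $\cK$ with $\eta(0)=\alpha$. The limits of the functions above are again non-increasing. Differentiating them, we get \eqref{e:vi} at every $t>0$ at which $\eta$ is differentiable. A Lipschitz curve in a Hilbert space is differentiable almost everywhere.
\end{proof}

From now on $\eta$ is this solution and $f=\bg-\dt\eta$.

\begin{cor}[Energy equality]\label{c:energy}
For a.e.\ $t>0$ we have $\|\dt\eta\|^2=\ip{\bg}{\dt\eta}$ and $\|\dt\eta\|^2+\|f\|^2=3$.
\end{cor}

\begin{proof}
By \eqref{e:vi}, the function $t'\mapsto\ip{f(t)}{\eta(t')}$ is maximal at $t'=t$. Hence $\ip{f}{\dt\eta}=0$, and both equalities follow from $f+\dt\eta=\bg$.
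\end{proof}

\section{Uniform estimate of the forces at the fixed ends}\label{s:est}

We first estimate by how much \eqref{e:vi} can fail when the ends of $\zeta$ are displaced. This is where the assumption $r>0$ is used.

\begin{lem}[Displacing the ends]\label{l:key}
For a.e.\ $t>0$ and all $\zeta\in\cB$,
\[
\ip{f(t)}{\zeta-\eta(t)}\le\frac6r\,|\zeta(1)-a|.
\]
\end{lem}

\begin{proof}
Let $b:=\zeta(1)-a$. If $b=0$, the claim is \eqref{e:vi}. Otherwise consider the straight triod
\[
\ell(s):=s\Big(a-r\frac{b}{|b|}\Big),
\]
whose ends are displaced in the opposite direction. Since $|a^i|+r\le1$, we have $\ell\in\cB$ and $|\ell^i(s)|\le s$. Thus $\|\eta-\ell\|\le2\sqrt3$ by \eqref{e:size}. The convex combination $(r\zeta+|b|\ell)/(r+|b|)$ equals $a$ at $s=1$, so it belongs to $\cK$. Inserting it into \eqref{e:vi} and using $\|f\|\le\sqrt3$, we obtain
\[
r\ip{f}{\zeta-\eta}\le|b|\,\ip{f}{\eta-\ell}\le6|b|.\qedhere
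\]
\end{proof}

Next we replace the right-hand side by a linear function of the displacement. We do so for all times at once, which makes the coefficient measurable in $t$. Let $d\mu:=e^{-t}dt$ on $(0,\infty)$; the weight only serves to make bounded functions integrable. Define the convex set of test motions
\[
\cM:=\{\zeta\in L^\infty(0,\infty;H^1(\Omega;\R^{3d})):\ \zeta(t)\in\cB\ \text{for a.e. }t\}.
\]
Since the topologies of $H$ and $C(\overline\Omega;\R^{3d})$ agree on $\cK$, we have
\begin{equation}\label{e:regeta}
\eta\in C([0,\infty);C(\overline\Omega;\R^{3d})),\qquad |\eta^i|\le2,\qquad |\ds\eta^i|\le1\ \text{a.e. in }\Qi.
\end{equation}
In particular, $\eta\in\cM$.

\begin{lem}[Forces at the fixed ends]\label{l:mult}
There is $\lambda\in L^\infty(0,\infty;\R^{3d})$ with $|\lambda|\le6/r$ a.e.\ such that
\begin{equation}\label{e:mult}
\int_0^\infty\Big[\ip{f}{\zeta-\eta}+\lambda(t)\cdot(\zeta(t,1)-a)\Big]\,d\mu\le0\qquad\text{for all }\zeta\in\cM.
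\end{equation}
\end{lem}

\begin{proof}
Let $X:=L^1(\mu;\R^{3d})$, so that $X^*=L^\infty(0,\infty;\R^{3d})$. Consider the convex subsets
\[
S:=\Big\{\Big(\zeta(\cdot,1)-a,\ \int_0^\infty\ip{f}{\zeta-\eta}\,d\mu\Big):\ \zeta\in\cM\Big\},\qquad
U:=\Big\{(x,y):\ y>\frac6r\|x\|_X\Big\}
\]
of $X\times\R$. They are disjoint by Lemma \ref{l:key}, and $U$ is open. By the Hahn--Banach separation theorem \cite[Theorem 3.4(a)]{Ru91}, there are a continuous linear functional $L(x,y)=cy+\int_0^\infty\lambda\cdot x\,d\mu$ and a number $\gamma$ such that $L\le\gamma$ on $S$ and $L>\gamma$ on $U$. The origin lies both in $S$ (take $\zeta=\eta$) and in $\overline U$, so $\gamma=0$. The point $(0,1)$ lies in $U$, so $c>0$, and we normalize $c=1$. Now $L\le0$ on $S$ is \eqref{e:mult}, while $L>0$ on $U$ gives $\|\lambda\|_{X^*}\le6/r$.
\end{proof}

\section{Construction of generalized solutions}\label{s:ex}

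We recall the notion of solution from \cite[Definition 5.1]{TV23}.

\begin{defn}[Generalized solution]\label{d:sol}
A pair $(\eta,\sigma)$ is a \emph{generalized solution} to \eqref{e:pde}--\eqref{e:ic} in $\Qi$ if the following holds for $i=1,2,3$.
\begin{enumerate}
\item[(i)] The functions have the regularity
\begin{gather*}
\eta^i\in L^\infty_{loc}((0,\infty);W^{1,\infty}(\Omega))^d\cap C((0,\infty);C(\overline\Omega))^d\cap AC^2_{loc}([0,\infty);L^2(\Omega))^d,\\
\dt\eta^i\in L^\infty_{loc}((0,\infty);L^2(\Omega))^d\cap L^2_{loc}([0,\infty);L^2(\Omega))^d,\\
\sigma^i\in L^\infty_{loc}((0,\infty);H^1(\Omega)),\qquad \sigma^i\ds\eta^i\in L^\infty_{loc}((0,\infty);H^1(\Omega))^d.
\end{gather*}
\item[(ii)] Conditions \eqref{e:bc} (for a.e.\ $t$) and \eqref{e:ic} are satisfied, and a.e.\ in $\Qi$
\begin{equation}\label{e:gen}
\dt\eta^i=\ds(\sigma^i\ds\eta^i)+g,\qquad \sigma^i(|\ds\eta^i|^2-1)=0,\qquad |\ds\eta^i|\le1.
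\end{equation}
\item[(iii)] The energy dissipation inequality $\|\dt\eta\|^2\le\ip{\bg}{\dt\eta}$ holds for a.e.\ $t>0$.
\end{enumerate}
\end{defn}

\begin{rem}[Conventions]
Here $AC^2$ means absolutely continuous with a square integrable derivative. The space $L^\infty_{loc}((0,\infty);W^{1,\infty}(\Omega))$ has its usual weak-$*$ meaning: the function and its $s$-derivative are essentially bounded, locally in time. The last condition in \eqref{e:bc} refers to the traces of the $H^1$ functions $\sigma^i\ds\eta^i$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\eta$ from Proposition \ref{p:flow}. By that proposition, Corollary \ref{c:energy} and \eqref{e:regeta}, it meets all the requirements of Definition \ref{d:sol} and of \eqref{e:bounds} that do not involve $\sigma$. It remains to construct the tension.

With $\lambda$ from Lemma \ref{l:mult}, define
\[
\psi(t,s):=\lambda(t)+\int_s^1f(t,s')\,ds',\qquad \sigma^i:=|\psi^i|\ge0.
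\]
Then $\ds\psi=-f$, that is,
\begin{equation}\label{e:balance}
\dt\eta^i=\ds\psi^i+g.
\end{equation}
For a.e.\ $t$ we have $\|\ds\psi\|\le\sqrt3$ and $|\psi|\le6/r+\sqrt3\le8/r$. The Euclidean norm is $1$-Lipschitz, so $\sigma^i(t,\cdot)$ is absolutely continuous with $|\ds\sigma^i|\le|\ds\psi^i|$. Hence $\sigma^i$ and the components of $\psi^i$ belong to $L^\infty(0,\infty;H^1(\Omega))$.

Let $m(t):=\su\psi^i(t,0)$ be the total force at the junction. Put $\tau^i:=\psi^i/|\psi^i|$ where $\psi^i\ne0$, and $\tau^i:=0$ elsewhere. The formula
\[
\zeta^i(t,s):=\eta^i(t,0)+m(t)+\int_0^s\tau^i(t,s')\,ds'
\]
defines an element of $\cM$. We insert it into \eqref{e:mult} and apply \eqref{e:parts} with $v=\zeta-\eta$. Since $f=-\ds\psi$ and $\lambda=\psi(\cdot,1)$, the result is
\[
\int_0^\infty\Big[\,|m|^2+\su\int_\Omega\big(|\psi^i|-\psi^i\cdot\ds\eta^i\big)\,ds\Big]\,d\mu\le0.
\]
Every term is non-negative, because $|\ds\eta^i|\le1$. Consequently,
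\[
m=0\quad\text{for a.e. }t,\qquad \psi^i\cdot\ds\eta^i=|\psi^i|\quad\text{a.e. in }\Qi.
\]
Where $\psi^i\ne0$, the second equality and $|\ds\eta^i|\le1$ force $\ds\eta^i=\psi^i/|\psi^i|$. Where $\psi^i=0$, we have $\sigma^i=0$. In both cases
\[
\psi^i=\sigma^i\ds\eta^i,\qquad \sigma^i(|\ds\eta^i|^2-1)=0.
\]
Together with \eqref{e:balance} this proves \eqref{e:gen}, and $m=0$ becomes the last condition in \eqref{e:bc}. The bounds on $\psi$ and $\sigma$ found above give the rest of (i) and of \eqref{e:bounds}.
\end{proof}

Generalized solutions are not unique in general, see \cite[Remark 5.2]{TV23}. The sign of the tension, however, singles out the motion. In particular, our $\eta$ is the one constructed in \cite{TV23}.

\begin{prop}[Uniqueness of the motion]
If $(\eta,\sigma)$ and $(\tilde\eta,\tilde\sigma)$ are any two generalized solutions with the same initial data and with $\sigma^i,\tilde\sigma^i\ge0$, then $\eta=\tilde\eta$.
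\end{prop}

\begin{proof}
For a.e.\ $t$ both $\eta(t)$ and $\tilde\eta(t)$ lie in $\cK$, and the computation \eqref{e:motiv} is valid, since it uses the constraint only in the form $\sigma^i|\ds\eta^i|^2=\sigma^i$. Thus $\ip{\bg-\dt\eta}{\tilde\eta-\eta}\le0$ and $\ip{\bg-\dt\tilde\eta}{\eta-\tilde\eta}\le0$. Adding these inequalities gives $\frac{d}{dt}\|\eta-\tilde\eta\|^2\le0$. The function $\|\eta-\tilde\eta\|^2$ is locally absolutely continuous on $[0,\infty)$ and vanishes at $t=0$, so it is zero.
\end{proof}

We make no claim about uniqueness of the tension.

\begin{rem}[Single cord with two fixed ends]
The only properties of the data that we used are $\alpha\in\cK$ and $r>0$, and the number of arms affects only the constants. The case of two arms gives \cite[Proposition 5.8]{TV23}. Indeed, let $\alpha$ be a cord of unit length with $|\alpha(1)-\alpha(0)|<1$, and place the origin midway between its ends. The arms $\alpha^\pm(s):=2\alpha(\frac{1\pm s}2)$ satisfy $|\alpha^\pm(1)|<1$. If $(\eta^\pm,\sigma^\pm)$ is the corresponding solution, then
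\[
(\eta,\sigma)\Big(t,\frac{1\pm s}2\Big):=\frac12\,(\eta^\pm,\sigma^\pm)(2t,s)
\]
is a generalized solution for the cord with both ends fixed. The balance of forces at the junction makes $\sigma\ds\eta$, and hence $\sigma=|\sigma\ds\eta|$, continuous at the midpoint.
\end{rem}

\end{document}
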